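\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{{\mathcal M}}
\newcommand{\ddd}{{\mathfrak{dd}}}
\newcommand{\rrr}{{\mathfrak{rr}}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\non}{{\mathsf{non}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\twoom}{2^\omega}
\newcommand{\omom}{\omega^\omega}

\begin{document}

\title{The density number without slaloms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does it take $\non(\M)$ permutations to change the density of every infinite-coinfinite set that has one? Brech, Brendle, and Telles derived the equality $\ddd=\non(\M)$ and its dual from Bartoszy\'nski's characterization of category by slaloms. We give a short proof that uses neither slaloms nor this characterization. A permutation is read as a list of finite sets of pairs, and picking at most one pair from each entry produces an infinitely often equal real. The Tukey connections of the original theorem follow at once, for slaloms of any positive width.
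\end{abstract}

\maketitle

\section{Introduction}

The asymptotic density of a set of natural numbers, like the sum of a conditionally convergent series, depends on the order in which the natural numbers are listed. For series this leads to the rearrangement number $\rrr$ of~\cite{BBBHHL20}. Brech, Brendle, and Telles~\cite{BBT24} introduced the corresponding cardinal for density and identified it with the uniformity of the meager ideal. Valderrama~\cite{Va25} has since used their theorem to compute density versions of the splitting and reaping numbers, and Rodrigues~\cite{Ro26} has shown that $\rrr$ has the same value. The purpose of this note is to give a simpler proof of the theorem of~\cite{BBT24}. Let us first recall the cardinals involved.

A set $A\sub\omega$ has {\em density} $d(A)=\lim_n |A\cap n|/n$ whenever this limit exists. Let $D$ consist of the infinite-coinfinite sets that have a density. We say that $\pi\in\Sym(\omega)$ {\em disturbs} $A\in D$, and write $A\,R\,\pi$, if $d(\pi[A])$ is undefined or differs from $d(A)$.

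\begin{definition}[\cite{BBT24}]
The {\em density number} $\ddd$ is the least size of a set $\Pi\sub\Sym(\omega)$ such that each member of $D$ is disturbed by some member of $\Pi$. Its dual $\ddd^\perp$ is the least size of a subset of $D$ whose members are not all disturbed by one permutation.
\end{definition}

The main result of~\cite{BBT24} (Theorem~8 and Corollary~9 there) consists of two Tukey connections and the equalities
\[ \ddd=\non(\M) \qquad\mbox{and}\qquad \ddd^\perp=\cov(\M). \]
Its harder half is proved by attaching a slalom to each permutation, iterating a function that avoids the slalom so as to obtain a sparse set, and then applying Bartoszy\'nski's slalom characterization of $\non(\M)$ and $\cov(\M)$ (\cite{Ba87}, \cite[Section~2.4]{BJ95}). The closest earlier argument we know is in computability theory. Astor~\cite[Section~2]{As18} determined which Turing degrees contain an infinite set that has density $0$ under all computable permutations. He takes the graph of a function avoiding the computable slaloms of width $n^2$. Carried over to set theory, this saves the iteration but still requires the slalom characterization.

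Most of the work in either route lies in that characterization. Its proof can be divided into three steps: a slalom is replaced by a single guessing function; guessing total functions is improved to guessing infinite partial functions; and two successive guesses are combined into a real outside a given meager set. We show that a permutation guesses infinite partial functions directly. Thus one short construction replaces both the passage from permutations to slaloms and the first two of these steps. The third step is brief enough to be given in full.

Section~2 contains this construction and the Tukey connections. Section~3 computes the two cardinals, and Section~4 records some variants. We write $\M$ for the ideal of meager subsets of $\twoom$, $\non(\M)$ for the least size of a nonmeager set, and $\cov(\M)$ for the least number of meager sets covering $\twoom$. Functions are identified with their graphs. The proofs assume only basic facts about Baire category.

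\section{The density number and infinitely often equal reals}

We follow the conventions of~\cite{BBT24} for Tukey connections. Given relations $S\sub X_-\times X_+$ and $T\sub Y_-\times Y_+$, we write $(X_-,X_+,S)\leq_T(Y_-,Y_+,T)$ if there are maps $\varphi_-:X_-\to Y_-$ and $\varphi_+:Y_+\to X_+$ with
\[ \varphi_-(x)\,T\,y \;\Longrightarrow\; x\,S\,\varphi_+(y) \qquad (x\in X_-,\ y\in Y_+). \]
Let $P$ be the set of partial functions from $\omega$ to $\omega$ with infinite domain. For $f\in P$ and $g\in\omom$, write $f=^\infty g$ if $f\cap g$ is infinite.

\begin{theorem}\label{tukey}
$(P,\omom,=^\infty)\leq_T(D,\Sym(\omega),R)\leq_T(\M,\twoom,\not\ni)$.
\end{theorem}

Slaloms are needed only to put this in the form of \cite[Theorem~8]{BBT24}, which is the next statement for fast growing $h$. Let $\Phi_h$ be the set of sequences $\phi$ of subsets of $\omega$ with $|\phi(k)|\leq h(k)$ for all $k$, and let $f\in^\infty\phi$ mean that $f(k)\in\phi(k)$ for infinitely many $k$.

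\begin{corollary}\label{slalom}
If $h\in\omom$ and $h(k)\geq1$ for all $k$, then
\[ (\omom,\Phi_h,\in^\infty)\leq_T(D,\Sym(\omega),R)\leq_T(\M,\twoom,\not\ni). \]
\end{corollary}

\begin{proof}
In Theorem~\ref{tukey}, restrict to total $f$ and regard $g\in\omom$ as the slalom $k\mapsto\{g(k)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tukey}]
The right-hand connection is the usual genericity argument, as in~\cite{BBT24}. Give $\Sym(\omega)$ the topology of pointwise convergence. For infinite $B\sub\omega$ and $m\in\omega$, the set
\[ U_m(B)=\{\pi\in\Sym(\omega): [n,n^2)\sub\pi[B]\mbox{ for some }n\geq m\} \]
is open. It is dense because, given a finite injection, we can take $n\geq m$ above its range and send unused elements of $B$ onto $[n,n^2)$. So for $A\in D$ the set $G_A=\bigcap_m\bigl(U_m(A)\cap U_m(\omega\sem A)\bigr)$ is comeager. Each $\pi\in G_A$ disturbs $A$, since $\pi[A]$ has upper density $1$ and lower density $0$. The space $\Sym(\omega)$ is homeomorphic to $\omom$, so there is a homeomorphism $\theta$ from a cocountable subset of $\twoom$ onto $\Sym(\omega)$. Take $\varphi_-(A)=\twoom\sem\theta^{-1}[G_A]$, and let $\varphi_+$ be any extension of $\theta$ to $\twoom$.

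For the left-hand connection we define $g_\pi\in\omom$ for $\pi\in\Sym(\omega)$, and $A_f\in D$ for $f\in P$, such that
\begin{equation}\label{key}
\pi\mbox{ disturbs }A_f \;\Longrightarrow\; f=^\infty g_\pi. \tag{$\star$}
\end{equation}
List the finite subsets of $\omega\times\omega$ without repetition as $(p_a:a\in\omega)$, with $|p_a|\leq a$. (Enumerate $\omega\times\omega$, and let the binary digits of $a$ say which pairs belong to $p_a$.)

Given $\pi$, build $g_\pi$ in steps $i=0,1,2,\dots$. At step $i$, if $p_{\pi^{-1}(i)}$ contains a pair $(k,m)$ such that $g_\pi(k)$ is still undefined, take the first such pair and put $g_\pi(k)=m$. Otherwise do nothing. Values that are never assigned are set to $0$.

Given $f$, let $a_n$ be the number such that $p_{a_n}$ is the restriction of $f$ to the first $n^2$ points of its domain, and put $A_f=\{a_n:n\in\omega\}$. Notice that if $b_n\geq n^2$ for almost all $n$, then $\{b_n:n\in\omega\}$ has at most $\sqrt N+O(1)$ elements below $N$, and so has density $0$. Since the $a_n$ are distinct and $a_n\geq n^2$, we get $A_f\in D$ and $d(A_f)=0$.

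Now suppose $\pi$ disturbs $A_f$. By the same observation, $\pi(a_n)<n^2$ for infinitely many $n$. For such an $n$, fewer than $n^2$ values of $g_\pi$ are assigned before step $\pi(a_n)$, and this step looks at $p_{a_n}$, a subset of $f$ with $n^2$ distinct first coordinates. It therefore adds a new pair of $f$ to $g_\pi$. This happens at infinitely many steps, so \eqref{key} holds.
\end{proof}

For Corollary~\ref{slalom} alone, even the step-by-step construction is unnecessary. One can use the diagonal $g_\pi(i)=p_{\pi^{-1}(i)}(i)$, read as $0$ unless $p_{\pi^{-1}(i)}$ is a function defined at $i$. Indeed, if $f$ is total and $i=\pi(a_n)<n^2$, then $g_\pi(i)=(f\re n^2)(i)=f(i)$.

Both devices behind \eqref{key} have been used before. Taking one unused coordinate from each of a sequence of guesses comes from the proof of Bartoszy\'nski's theorem (\cite{Ba87}, see also~\cite[Theorem~5.9]{Bl10}). Sets of codes of initial segments are classical in computability theory, and Astor applies them to density in~\cite[Sections~2 and~3]{As18}. In the latter section he links density $0$ to eventually different functions by way of dominating and diagonally noncomputable functions. What we add is that the permuted list of codes can itself serve as the sequence of guesses, so that no intermediate object is needed.

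\section{The density number and Baire category}

We now use \eqref{key} twice to determine the cardinals.

\begin{theorem}[Brech, Brendle, and Telles]\label{cardinals}
$\ddd=\non(\M)$ and $\ddd^\perp=\cov(\M)$.
\end{theorem}

The first guess will choose an interval partition, and the second will fill in the intervals. This scheme goes back to Miller~\cite{Mi82} and Bartoszy\'nski~\cite{Ba87}. It rests on a standard description of meager sets (see~\cite[Section~5]{Bl10}), whose proof we recall.

\begin{lemma}\label{chopped}
For every $M\in\M$ there are $x\in\twoom$ and a partition of $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$ such that no member of $M$ agrees with $x$ on infinitely many $I_n$.
\end{lemma}

\begin{proof}
Cover $M$ by nowhere dense sets $F_0\sub F_1\sub\cdots$. Suppose the intervals before $I_n$ have union $[0,m)$. Going through the finitely many $s\in2^m$ and lengthening $w$ each time, find a nonempty binary word $w$ such that no $s^\frown w$ is an initial segment of a member of $F_n$. Let $I_n=[m,m+|w|)$, and let $x$ copy $w$ on $I_n$. A real that agrees with $x$ on $I_n$ then lies outside $F_0,\dots,F_n$.
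\end{proof}

For $\pi,\sigma\in\Sym(\omega)$ define $y_{\pi,\sigma}\in\twoom$ as follows. Cut $\omega$ into consecutive intervals $J^\pi_0,J^\pi_1,\dots$ with $|J^\pi_k|=g_\pi(k)+1$. On $J^\pi_k$ write the last $|J^\pi_k|$ binary digits of $g_\sigma(k)$, using leading zeros if necessary.

\begin{lemma}\label{twice}
For every $M\in\M$ there is $A\in D$ with the following property. For each $\pi$ disturbing $A$ there is $B\in D$ such that $y_{\pi,\sigma}\notin M$ for all $\sigma$ disturbing $B$.
\end{lemma}

\begin{proof}
Take $x$ and $(I_n:n\in\omega)$ from Lemma~\ref{chopped}. Let $f(k)=\min I_{2k}$ and $A=A_f$, and suppose $\pi$ disturbs $A$. By \eqref{key}, $g_\pi(k)=\min I_{2k}$ for arbitrarily large $k$. For such $k$, the intervals $J^\pi_0,\dots,J^\pi_k$ cover $I_0,\dots,I_{2k-1}$. The $k$ boundaries between the former cut at most $k$ of the latter, leaving at least $k$ uncut. Hence infinitely many $I_n$ are uncut and, as each $J^\pi_j$ is finite, the set
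\[ K=\{j\in\omega: I_n\sub J^\pi_j\mbox{ for some }n\} \]
is infinite.

For $j\in K$ let $e(j)$ be the number whose binary digits are $x\re J^\pi_j$. Then $e\in P$, and we let $B=A_e$. If $\sigma$ disturbs $B$, then by \eqref{key} the real $y_{\pi,\sigma}$ agrees with $x$ on $J^\pi_j$ for infinitely many $j\in K$. So it agrees with $x$ on infinitely many $I_n$, and $y_{\pi,\sigma}\notin M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cardinals}]
Let $\varphi_-,\varphi_+$ give the right-hand connection of Theorem~\ref{tukey}, so that $\varphi_+(y)$ disturbs $A$ whenever $y$ is outside the meager set $\varphi_-(A)$. Then $\varphi_+$ maps any nonmeager set to a witness for $\ddd$, and fewer than $\cov(\M)$ members of $D$ are always disturbed by a single $\varphi_+(y)$. Thus $\ddd\leq\non(\M)$ and $\cov(\M)\leq\ddd^\perp$.

Conversely, let $\Pi$ be a witness for $\ddd$. By Lemma~\ref{twice}, no meager set contains $\{y_{\pi,\sigma}:\pi,\sigma\in\Pi\}$. So $\Pi$ is infinite and $\non(\M)\leq|\Pi\times\Pi|=|\Pi|$.

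Finally, let $\kappa<\ddd^\perp$ and let $M_\alpha$, $\alpha<\kappa$, be meager. Lemma~\ref{twice} gives sets $A_\alpha$, and some $\pi$ disturbs them all. For this $\pi$ the lemma gives sets $B_\alpha$, and some $\sigma$ disturbs all of these. Then $y_{\pi,\sigma}\notin\bigcup_{\alpha<\kappa}M_\alpha$. Hence $\ddd^\perp\leq\cov(\M)$.
\end{proof}

\section{Final remarks}

The sets $A_f$ have density $0$, their complements have density $1$ and are disturbed by the same permutations, and the permutations in $G_A$ leave $A$ with no density at all. Therefore Theorem~\ref{tukey}, Corollary~\ref{slalom}, and Theorem~\ref{cardinals} still hold if $D$ is restricted to the sets with density in a given $X\sub[0,1]$ containing $0$ or $1$. They also still hold if $R$ is replaced by any smaller relation that contains all pairs $(A,\pi)$ for which $\pi[A]$ has no density, and the two changes can be made together. This recovers the refinements in \cite[Theorem~16 and Corollary~17]{BBT24}.

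The inequality $\rrr\leq\ddd$ is also recorded in \cite[Corollary~9]{BBT24}, where $\rrr$ is the least number of permutations needed to change or destroy the sum of every conditionally convergent series. As there, it follows by combining $\ddd=\non(\M)$ with the bound $\rrr\leq\non(\M)$ of \cite[Theorem~8]{BBBHHL20}.

\end{document}
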